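# Gluing holomorphic bundles along a real hypersurface by a temporal gauge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Teleman proved that framing holomorphic bundles along a real hypersurface $S$ is equivalent to cutting along $S$: the two moduli spaces are homeomorphic. We give a short proof, for every complex Lie group and with no loss of regularity, based on Taylor's formula and integration by parts. One explicit integral operator normalizes the transversal component of a Dolbeault operator along $S$. The integrability equation then shows that the other components have no jumps. The proof also covers integer regularity, and it gives a gluing map that is continuous in the $C^\infty$ topology.

## 1. Setting and results

Let $X$ be a complex manifold of dimension $n$, and let $S\subset X$ be a smooth oriented real hypersurface that is closed as a subset. Neither need be compact or connected, and $S$ need not separate $X$. Cutting along $S$ gives a manifold $\widehat X$ with boundary $S^-\sqcup S^+$. Let $G$ be any complex Lie group, $\mathfrak g$ its Lie algebra, and $P\to X$ a smooth principal $G$-bundle.

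Fix $\kappa\in[0,\infty]$ and put $k=\lfloor\kappa\rfloor$, with $k=\infty$ if $\kappa=\infty$. For finite non-integer $\kappa$, the class $C^\kappa$ is the local Hölder class $C^{k,\kappa-k}$. An object is of class $\widehat C^\kappa$ if it is $C^\kappa$ on $\widehat X$, that is, up to $S$ from each side. All topologies are given by the usual norms on compact sets.

A bundle almost complex structure $J$ on $P$, called a *structure* below, is given in each local trivialization by a $\mathfrak g$-valued $(0,1)$-form $\alpha$. Changes of trivialization and gauge transformations act by
$$
\alpha\cdot\sigma=\operatorname{Ad}_{\sigma^{-1}}\alpha+\sigma^{-1}\bar\partial\sigma, \tag{1}
$$
where the last term is the $(0,1)$-part of the pulled-back Maurer–Cartan form. For $G=\mathrm{GL}_r(\mathbb C)$, a structure is a Dolbeault operator $\bar\partial+\alpha$. The difference of two structures is an $\operatorname{ad}P$-valued $(0,1)$-form.

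We call $J$ *integrable* on an open set if
$$
F(\alpha):=\bar\partial\alpha+\tfrac12[\alpha\wedge\alpha]=0 \tag{2}
$$
there, in the sense of distributions. The *tangential part* of $J$ is the restriction of $\alpha$ to $T^{0,1}S=T^{0,1}X|_S\cap(TS\otimes\mathbb C)$. For vector bundles it is the tangential Cauchy–Riemann operator. Define:

- $\mathcal I$: the structures of class $C^\kappa$ that are integrable on $X$.
- $\widehat{\mathcal I}$: the structures of class $\widehat C^\kappa$ that are integrable on $X\setminus S$ and have equal tangential parts on $S^-$ and $S^+$.
- $\mathcal G$: the gauge transformations of class $C^{\kappa+1}$ equal to $1$ on $S$.
- $\widehat{\mathcal G}$: the gauge transformations of class $\widehat C^{\kappa+1}$ equal to $1$ on $S^\pm$.

The identity $F(\alpha\cdot\sigma)=\operatorname{Ad}_{\sigma^{-1}}F(\alpha)$ extends by approximation to $\alpha\in C^0$ and $\sigma\in C^1$. Elements of $\widehat{\mathcal G}$ do not change tangential parts. Hence $\mathcal G$ acts on $\mathcal I$, and $\widehat{\mathcal G}$ acts on $\widehat{\mathcal I}$.

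**Theorem A (framing equals cutting).** *For every $\kappa\in[0,\infty]$, the inclusion $\mathcal I\subset\widehat{\mathcal I}$ induces a homeomorphism*
$$
\mathcal I/\mathcal G\longrightarrow\widehat{\mathcal I}/\widehat{\mathcal G}.
$$

Suppose that $S$ separates $X$ into manifolds $\bar X^\pm$ with common boundary $S$. Then the target is the fibre product $\mathcal M^-\times_{\mathcal C}\mathcal M^+$ of the boundary framed moduli spaces of $\bar X^\pm$ over the space $\mathcal C$ of tangential parts (see §5).

**Theorem B (gluing).** *Let $\kappa\in[0,\infty]$ and let $V$ be a neighbourhood of $S$. There is a continuous map $\sigma:\widehat{\mathcal I}\to\widehat{\mathcal G}$ such that $J\cdot\sigma(J)\in\mathcal I$ and $\sigma(J)=1$ outside $V$. If $S$ separates $X$, one can also require $\sigma(J)=1$ on $\bar X^-$.*

### Previous work

For compact $X$ and $\kappa\in(0,\infty)\setminus\mathbb N$, Theorem A is the main theorem of Teleman [T1, Theorems 1.15 and 1.16]. He also proves it for $\kappa=\infty$, with the initial topologies defined by the moduli spaces of finite regularity [T1, Remark 1.17]. For $\kappa\in(0,\infty]\setminus\mathbb N$, Theorem B is [T1, Theorem 2.11], where continuity is obtained only for $\kappa<\infty$. The smooth linear problem goes back to the Mayer–Vietoris sequence of Andreotti and Hill [AH].

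The proof in [T1] is the only one we know. It extends the two one-sided structures across $S$ and matches their jets. At each order, curvature identities and a calculus of intrinsic higher differentials show that the obstruction can be removed, and Whitney's extension theorem realizes the correction. Injectivity is proved separately, from a Hölder Newlander–Nirenberg theorem, a removable singularity theorem and the regularity of holomorphic sections.

### What is new

We normalize just one component of $\alpha$, on each side separately, by iterating one explicit operator. This step has no obstruction and does not use integrability. One elementary lemma on jumps then gives both the regularity of the remaining components and injectivity.

The proofs of Theorems A and B use no Whitney extension theorem, no elliptic regularity, no Newlander–Nirenberg theorem and no result of [T1]. They also give the integer values of $\kappa$, and continuity in Theorem B for $\kappa=\infty$.

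The ingredients have classical sources. Our normalization is the $\bar\partial$-analogue of the temporal gauge for connections on a collar. Gaining one order of vanishing per step is the usual formal solution of a non-characteristic Cauchy problem, and is also used in [T1]. Mollifying at a scale equal to the distance from $S$ is a standard device of trace theory, and for $\kappa=\infty$ we use Borel's cut-off summation; for both see [H, §§1.2–1.3].

## 2. Calculus across $S$

Fix a tubular neighbourhood $N\cong S\times\mathbb R$, with second coordinate $t$. In the separating case, choose $t\le0$ on $\bar X^-$. Since $t$ is real and $dt\ne0$, we have $\bar\partial t\ne0$. So there is a smooth vector field $Z$ of type $(0,1)$ on $N$ with $Zt=1$.

We use charts $(x,t)\in\mathbb R^{2n-1}\times\mathbb R$, where $x$ is a chart of $S$, and we trivialize $P$ smoothly over them. Then
$$
Z=\partial_t+\sum_j c_j(x,t)\,\partial_{x_j},
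\qquad
T^{0,1}X|_S=T^{0,1}S\oplus\mathbb CZ, \tag{3}
$$
with smooth complex coefficients $c_j$.

The letter $m$ always denotes a non-negative integer. The *jump* of a function is the difference of its boundary values on $S^+$ and $S^-$. A function in $\widehat C^m$ is $C^m$ exactly when its derivatives of order $\le m$ have no jumps. Splitting a segment where it meets $S$ shows that
$$
C^\kappa=\widehat C^\kappa\cap C^k,
\quad\text{with the topology induced by }\widehat C^\kappa. \tag{4}
$$

The symbols $O$ and $o$ refer to $t\to0$ on both sides, locally uniformly in $x$. For $u\in\widehat C^m$, Taylor's formula gives the following.

- We have $u=O(t^m)$ if and only if the derivatives of order $<m$ vanish on $S^\pm$. In that case $u=t^mg$ with $g\in\widehat C^0$.
- We have $u=o(t^m)$ if and only if the derivatives of order $\le m$ vanish on $S^\pm$.

In particular, for $u\in\widehat C^{m+1}$ the conditions $u=o(t^m)$ and $u=O(t^{m+1})$ are equivalent, and they imply $Zu=O(t^m)$.

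**Lemma 1.** *Let $u\in\widehat C^{m+1}$ take values in a complex vector space. If $u$ and $Zu$ are $C^m$ across $S$, then $u$ is $C^{m+1}$.*

*Proof.* Taking jumps commutes with $\partial_{x_j}$. So the only derivative of order $\le m+1$ that can jump is $\partial_t^{m+1}u$. By (3), its jump equals that of $\partial_t^mZu$, which is zero. ∎

Theorems A and B need the next lemma, a form of Stokes' formula, only when $\kappa<1$.

**Lemma 2.** *Let $H$ be a half-chart $\{\pm t\ge0\}$. Let $\beta,\gamma$ be continuous forms on $H$ of types $(0,q)$ and $(0,q+1)$, with $\bar\partial\beta=\gamma$ as distributions in the interior. Then*
$$
\int_{\partial H}\beta\wedge\psi=\int_H\big(\gamma\wedge\psi+(-1)^q\beta\wedge\bar\partial\psi\big) \tag{5}
$$
*for every compactly supported $C^1$ form $\psi$ on $H$ of type $(n,n-q-1)$. Consequently, if $\beta,\gamma$ are continuous across $S$ and $\bar\partial\beta=\gamma$ off $S$, then $\bar\partial\beta=\gamma$ everywhere.*

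*Proof.* Let $h_\varepsilon=h(|t|/\varepsilon)$, where $h$ is smooth, vanishes near $0$, and equals $1$ on $[1,\infty)$. Testing the equation against $h_\varepsilon\psi$ gives
$$
-\int_H dh_\varepsilon\wedge\beta\wedge\psi=\int_Hh_\varepsilon\big(\gamma\wedge\psi+(-1)^q\beta\wedge\bar\partial\psi\big).
$$
The left side is an average of the integrals of $\beta\wedge\psi$ over the slices $|t|=c$, $0<c<\varepsilon$, oriented like $\partial H$. Letting $\varepsilon\to0$ gives (5). For the last assertion, add (5) for the two halves; the boundary terms cancel. ∎

## 3. The temporal gauge

We want to prescribe $\alpha(Z)$ to order $k$ along $S$ by a gauge transformation of class $\widehat C^{\kappa+1}$. Integration in $t$ alone gains no derivative in $x$, so we also average in $x$ at scale $t$.

**Lemma 3.** *There is a continuous linear operator*
$$
K:\widehat C^\kappa(N,\operatorname{ad}P)\to\widehat C^{\kappa+1}(N,\operatorname{ad}P),
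$$
*acting on each side of $S$ separately, with the following property. If $f=O(t^m)$ and $m\le k$, then in every smooth trivialization*
$$
Kf=O(t^{m+1}),\qquad Z(Kf)=f+o(t^m). \tag{6}
$$

*Proof.* First work in one chart. For $\psi\in C_c^\infty(\mathbb R^{2n-1})$ put
$$
A_\psi f(x,t)=\int_0^1\!\!\int f(x+ty,rt)\,\psi(y)\,dy\,dr .
$$
Fix $\varphi\in C_c^\infty(\mathbb R^{2n-1})$ with $\int\varphi=1$, and define
$$
Kf(x,t)=\int_0^t\!\!\int f(x+ty,\tau)\,\varphi(y)\,dy\,d\tau=t\,A_\varphi f(x,t).
$$
For $f\in\widehat C^1$, integration by parts in $y$ gives $tA_\psi(\partial_{x_j}f)=-A_{\partial_j\psi}f$. Hence
$$
\begin{aligned}
\partial_{x_j}Kf&=-A_{\partial_j\varphi}f,\\
\partial_tKf&=\int f(x+ty,t)\,\varphi(y)\,dy-A_{\operatorname{div}(y\varphi)}f .
\end{aligned} \tag{7}
$$
By locally uniform approximation on each side, (7) holds for all $f\in\widehat C^0$.

Each term on the right of (7), and also $A_\varphi f$, is an integral of functions $f\circ L$ against a finite measure. Here $L$ runs over a bounded family of linear maps preserving each half-space. These terms are therefore continuous operators on $\widehat C^\kappa$. Thus $K:\widehat C^\kappa\to\widehat C^{\kappa+1}$ is continuous.

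Now let $f=t^mg$ with $g\in\widehat C^0$. Continuity of $g$ on each side gives
$$
A_\psi f=\frac{\int\psi}{m+1}\,f+o(t^m),
\qquad
\int f(x+ty,t)\,\varphi(y)\,dy=f+o(t^m).
$$
The functions $\partial_j\varphi$ and $\operatorname{div}(y\varphi)$ have integral zero. So $Kf=O(t^{m+1})$, $\partial_{x_j}Kf=o(t^m)$ and $\partial_tKf=f+o(t^m)$. With (3), this proves (6).

Globally, put $Kf=\sum_i\rho_i(x)K_if$. Here the $K_i$ are the operators of charts covering $N$, and $(\rho_i)$ is a subordinate locally finite partition of unity on $S$. Derivatives of the $\rho_i$ and of the transition functions contribute only $O(t^{m+1})$ to $Z(Kf)$, so (6) persists. ∎

A section $s$ of $\operatorname{ad}P$ defines a gauge transformation $e^s$. By the formula for the differential of $\exp$, (1) becomes
$$
\alpha\cdot e^s=e^{-\operatorname{ad}s}\alpha+Q(s)\,\bar\partial s,
\qquad
Q(s)=\sum_{j\ge0}\frac{(-\operatorname{ad}s)^j}{(j+1)!}. \tag{8}
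$$
Both power series are entire, and the spaces $C^r$, $r<\infty$, on compact half-boxes are Banach algebras. So (8) is a continuous map $\widehat C^\kappa\times\widehat C^{\kappa+1}\to\widehat C^\kappa$.

**Proposition 4.** *Let $J$ and $J_0$ be structures over $N$ of classes $\widehat C^\kappa$ and $C^\kappa$, neither assumed integrable. There is a section $s\in\widehat C^{\kappa+1}(N,\operatorname{ad}P)$, vanishing on $S^\pm$ and depending continuously on $(J,J_0)$, such that*
$$
f(s):=(J\cdot e^s-J_0)(Z)
$$
*vanishes on $S^\pm$ with all its derivatives of order $\le k$. If $J=J_0$ on the side $t\le0$, then $s=0$ on that side.*

*Proof.* Locally, $f(s)=e^{-\operatorname{ad}s}\alpha(Z)+Q(s)Zs-\alpha_0(Z)$. Suppose that $s,u\in\widehat C^{\kappa+1}$, with $s=O(t)$, $u=O(t^{m+1})$ and $m\le k$. Then
$$
f(s+u)=f(s)+Zu+O(t^{m+1}). \tag{9}
$$
Indeed, replacing $s$ by $s+u$ changes $e^{-\operatorname{ad}s}$ and $Q(s)$ by $O(t^{m+1})$. The only other error is $(Q(s+u)-1)Zu=O(t)\,O(t^m)$.

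*The case $\kappa<\infty$.* Define
$$
s_0=0,\qquad s_{m+1}=s_m-Kf(s_m). \tag{10}
$$
Every $s_m$ lies in $\widehat C^{\kappa+1}$, is $O(t)$, and depends continuously on $(J,J_0)$. If $f(s_m)=O(t^m)$ with $m\le k$, then (6) and (9) give
$$
f(s_{m+1})=f(s_m)-Z\big(Kf(s_m)\big)+O(t^{m+1})=o(t^m).
$$
When $m<k$, Taylor's formula improves this to $O(t^{m+1})$. Starting from $f(s_0)=O(1)$, we reach $f(s_{k+1})=o(t^k)$. Take $s=s_{k+1}$.

*The case $\kappa=\infty$.* We insert cut-offs to make (10) converge. Let $p_0\le p_1\le\cdots$ be seminorms defining the topology of $\widehat C^\infty$, where $p_m$ is a $C^m$ norm on a compact set. Fix $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$.

If $v=O(t^{m+1})$, its derivatives of order $j\le m$ are $O(t^{m+1-j})$. The derivatives of order $l$ of $\chi(t/\varepsilon)$ are $O(\varepsilon^{-l})$ and are supported in $|t|\le\varepsilon$. So the formulas of Taylor and Leibniz give a continuous seminorm $q_m$ such that
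$$
p_m\big(\chi(t/\varepsilon)v\big)\le\varepsilon\,q_m(v)
\qquad\text{for all such } v \text{ and } 0<\varepsilon\le1 .
$$
Replace the recursion in (10) by
$$
v_m=Kf(s_m),\qquad
\varepsilon_m=\frac{2^{-m}}{1+q_m(v_m)},\qquad
s_{m+1}=s_m-\chi(t/\varepsilon_m)\,v_m .
$$
Each cut-off equals $1$ near $S$. The same induction therefore gives $f(s_m)=O(t^m)$ and $v_m=O(t^{m+1})$ for every $m$.

Each $s_m$ is continuous in $(J,J_0)$, and $p_m(s_{m+1}-s_m)\le2^{-m}$. So $s_m$ converges in every seminorm, uniformly in $(J,J_0)$, and the limit $s$ is continuous in $(J,J_0)$. The derivatives of $s-s_m$ of order $\le m$ vanish on $S^\pm$. Thus (9), applied to $s_m$ and $u=s-s_m$, gives $f(s)=O(t^m)$ for every $m$.

In both cases, if $J=J_0$ on the side $t\le0$, then by induction $s_m$ and $f(s_m)$ vanish on that side. ∎

## 4. Proof of Theorems A and B

**Proposition 5.**

(a) *If $J\in\widehat{\mathcal I}$ and, in each chart, $\alpha(Z)$ is $C^k$ across $S$, then $J\in\mathcal I$.*

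(b) *If $J_1,J_2\in\mathcal I$ and $J_1\cdot\sigma=J_2$ with $\sigma\in\widehat{\mathcal G}$, then $\sigma\in\mathcal G$.*

*Proof.* (a) The two boundary values of $\alpha$ agree on $T^{0,1}S$ and on $Z$. By (3), $\alpha$ is continuous.

Suppose that $\alpha$ is $C^m$ with $m<k$. Let $Y$ be a smooth local vector field of type $(0,1)$. On each side, the equation $F(\alpha)(Z,Y)=0$ reads
$$
Z\big(\alpha(Y)\big)=Y\big(\alpha(Z)\big)+\alpha([Z,Y])-[\alpha(Z),\alpha(Y)].
$$
The right side is $C^m$, so $\alpha(Y)$ is $C^{m+1}$ by Lemma 1. By induction $\alpha$ is $C^k$, and by (4) it is $C^\kappa$. Equation (2) extends across $S$ by continuity if $k\ge1$, and by Lemma 2 if $k=0$.

(b) Near a point of $S$, the continuous map $\sigma$ is close to $1$. So $\sigma=e^s$, where $s\in\widehat C^{\kappa+1}$ is continuous and $Q(s)$ is invertible. By (8),
$$
Zs=Q(s)^{-1}\big(\alpha_2(Z)-e^{-\operatorname{ad}s}\alpha_1(Z)\big).
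$$
If $s$ is $C^m$ with $m\le k$, then so is the right side, and $s$ is $C^{m+1}$ by Lemma 1. By induction $s$ is $C^{k+1}$, and by (4) it is $C^{\kappa+1}$. ∎

**Proof of Theorem B.** Take $N\subset V$. Fix a smooth structure $J_0$, for example the one induced by a smooth connection on $P$. Fix also a smooth function $\lambda$ on $X$ that has support in $N$ and equals $1$ near $S$.

For $J\in\widehat{\mathcal I}$, take $s$ from Proposition 4 and put $\sigma(J)=e^{\lambda s}$. This depends continuously on $J$, and $J\cdot\sigma(J)\in\widehat{\mathcal I}$. Near $S$, the $Z$-component of $J\cdot\sigma(J)$ is $\alpha_0(Z)+f(s)$, which is $C^k$ across $S$. By Proposition 5(a), $J\cdot\sigma(J)\in\mathcal I$.

For the one-sided assertion, take instead for $J_0$ a $C^\kappa$ extension of $J|_{\bar X^-}$ that depends continuously on $J$. Proposition 4 then gives $\sigma(J)=1$ on $\bar X^-$. Such an extension comes from a partition of unity and a continuous linear extension operator for the half-space $t\le0$. For $\kappa<\infty$, use the reflection
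$$
u(x,t)=\sum_{j=1}^{k+1}b_j\,u(x,-t/j)\quad(t>0),
\qquad\text{where }\sum_j b_j(-1/j)^l=1\ \text{ for } 0\le l\le k .
$$
For $\kappa=\infty$, use Seeley's reflection [S], which is a continuous linear extension operator for $C^\infty$ functions on a half-space. ∎

**Proof of Theorem A.** The induced map $\iota:\mathcal I/\mathcal G\to\widehat{\mathcal I}/\widehat{\mathcal G}$ is continuous. It is injective by Proposition 5(b).

Put $R(J)=J\cdot\sigma(J)$, with $\sigma(J)=e^{\lambda s}$ as above. By (8) and (4), $R:\widehat{\mathcal I}\to\mathcal I$ is continuous. Since $\iota[R(J)]=[J]$, the map $\iota$ is surjective and its inverse is induced by $R$. The inverse is therefore continuous, by the definition of the quotient topology. ∎

## 5. Teleman's formulations

We check that the statements above contain those of [T1].

**Formal integrability.** For $\kappa\ge1$, [T1] requires $F(\alpha)=0$ up to the boundary. By continuity this is equivalent to (2) in the interior. For $\kappa<1$, the definition in [T1, §5.5.3] is identity (5) with $\beta=\alpha$ and $\gamma=-\frac12[\alpha\wedge\alpha]$. By Lemma 2, this too is equivalent to (2) in the interior. Regularity up to the boundary is defined in [T1] by extendability, which gives the same spaces and topologies by the reflections above. So $\widehat{\mathcal I}$ is Teleman's space of descendable formally integrable structures.

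**Holomorphic bundles.** For $\kappa\in(0,\infty]\setminus\mathbb N$, equation (2) is equivalent to the existence of local holomorphic sections. This is the following theorem [T2], whose smooth case is due to Koszul and Malgrange [KM].

> **(NN)** A form $\alpha$ of class $C^\kappa$ satisfies (2) if and only if, near every point, $\alpha\cdot h=0$ for some $G$-valued map $h$ of class $C^{\kappa+1}$.

This statement involves no hypersurface. We use it only to interpret elements of $\mathcal I$ as holomorphic bundles, here and in Corollary C.

**Topologies.** The quotient map of a group acting by homeomorphisms is open. Forming such quotients therefore commutes with finite products and with passing to invariant subspaces. So $\widehat{\mathcal I}/\widehat{\mathcal G}$ has the subspace topology from the boundary framed moduli space of $\widehat X$. In the separating case it is the subspace $\mathcal M^-\times_{\mathcal C}\mathcal M^+$ of $\mathcal M^-\times\mathcal M^+$.

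For $\kappa=\infty$, the bijection $\iota$ commutes with the maps to the moduli spaces of finite regularity, where $\iota$ is a homeomorphism. Hence it is also a homeomorphism for the initial topologies of [T1, Remark 1.17].

Finally, we recover the gluing statement that [T1] applies to Riemann–Hilbert problems [T1, Theorems 1.1, 1.4, 1.6 and 1.8].

**Corollary C.** *Let $\kappa\in(0,\infty]\setminus\mathbb N$. Let $P'$ be a smooth principal $G$-bundle on $\widehat X$, with a formally integrable structure $J$ of class $C^\kappa$. Let $\upsilon:P'|_{S^-}\to P'|_{S^+}$ be a $C^{\kappa+1}$ isomorphism over $S$ that matches the tangential parts of $J$. Then the glued topological bundle $P^\upsilon$ on $X$ has a unique holomorphic structure extending the one defined by $J$ on $X\setminus S$. Its holomorphic sections are of class $\widehat C^{\kappa+1}$.*

*Proof.* Call a local section of $P^\upsilon$ *good* if it is continuous, and $J$-holomorphic off $S$. Two good sections differ by a continuous $G$-valued map that is holomorphic off $S$. This map is holomorphic everywhere, by Lemma 2 with $q=0$ in a chart of $G$, and Weyl's lemma.

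It therefore suffices to find a good section of class $\widehat C^{\kappa+1}$ near each point. The good sections then form a holomorphic structure, and all of them have this regularity. The structure is unique, because the holomorphic sections of any other extension are good.

Off $S$, apply (NN). In a chart at a point of $S$, choose smooth sections $\tau^\pm$ of $P'$ over the two halves. On $S$ we have $\upsilon(\tau^-)=\tau^+g$ with $g\in C^{\kappa+1}$. The sections $\tau^-(x,t)$ and $\tau^+(x,t)g(x)$ join to a continuous section $\tau$ of $P^\upsilon$, of class $\widehat C^{\kappa+1}$.

By (1), the form $\alpha$ of $J$ with respect to $\tau$ lies in the space $\widehat{\mathcal I}$ of the trivial bundle over the chart. Theorem B gives $\sigma\in\widehat{\mathcal G}$ with $\alpha\cdot\sigma\in\mathcal I$. Near the given point, (NN) gives $h\in C^{\kappa+1}$ with $\alpha\cdot(\sigma h)=0$. Then $\tau\sigma h$ is the required section. ∎

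## References

[AH] A. Andreotti and C. D. Hill, *E. E. Levi convexity and the Hans Lewy problem. Part I: reduction to vanishing theorems*, Ann. Scuola Norm. Sup. Pisa (3) **26** (1972), 325–363.

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.

[KM] J.-L. Koszul and B. Malgrange, *Sur certaines structures fibrées complexes*, Arch. Math. **9** (1958), 102–109.

[S] R. T. Seeley, *Extension of $C^\infty$ functions defined in a half space*, Proc. Amer. Math. Soc. **15** (1964), 625–626.

[T1] A. Teleman, *Holomorphic bundles framed along a real hypersurface and the Riemann–Hilbert problem*, Ann. Fac. Sci. Toulouse Math. (6) **34** (2025), no. 3, 581–656; arXiv:2310.04341. Statement numbers refer to the arXiv text.

[T2] A. Teleman, *The Newlander–Nirenberg theorem for principal bundles*, Math. Z. **306** (2024), article 20; arXiv:2308.13239.
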